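\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{Sharp Markov Inequalities for Real Rooted Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Erd\H{o}s found the sharp bound on the derivative of a real rooted polynomial that is bounded on $[-1,1]$ and has no roots in $(-1,1)$, and Scheick treated the second derivative. We determine the best constant for derivatives of every order and polynomials of every degree, together with all extremal polynomials. These have only two distinct roots. We also find the best constant when the polynomial is measured in an $L^q$ norm with a Jacobi weight. Finally, we prove a sharp pointwise inequality for Lorentz's polynomials with positive coefficients. It yields the best constant in Lorentz's Markov inequality for every order, and shows that these constants have supremum $\sqrt2$.
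\end{abstract}
\maketitle

\section{Introduction}
A \emph{Markov inequality} bounds $\|P^{(k)}\|$ in terms of $\|P\|$, where $P\in\R[x]$ has degree at most $n$ and $\|\cdot\|$ is the maximum norm on $[-1,1]$. For unrestricted polynomials the best constant is known for all $n$ and $k$ by the theorems of A.~A.~Markov and V.~A.~Markov. It is attained by the Chebyshev polynomial and has order $n^{2k}$ for fixed $k$; see \cite[Chapter 5]{BEbook}.

The order drops when the roots are kept away from the interval. This was discovered by Erd\H{o}s in 1940.

\begin{thm}[Erd\H{o}s \cite{Erdos}]
If $P$ has degree at most $n$, has only real roots, and has no roots in $(-1,1)$, then $\|P'\|\le\frac e2\,n\,\|P\|$. The constant $e/2$ is best possible.
\end{thm}

Lorentz \cite{Lorentz} studied the larger class of nonnegative combinations of the polynomials $(1+x)^j(1-x)^{n-j}$. He showed that for each $k$ there is a constant $c_k$ such that $\|P^{(k)}\|\le c_kn^k\|P\|$ on this class, for all $n$. Scheick \cite{Scheick} found the best values for the first two orders, namely $c_1=c_2=e/2$.

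Later work found the correct order of growth when some roots are allowed in the unit disc \cite{Borwein,BE}, and sharp comparisons between the $L^q$ norms of a polynomial in Lorentz's class \cite{Erdelyi}. For $k\ge3$, we are not aware of any determination of the best constant, either in the class of Erd\H{o}s or in that of Lorentz.

We solve both problems. For the class of Erd\H{o}s we obtain a full analogue of V.~A.~Markov's theorem: a closed formula for the best constant for every $n$ and $k$, and a list of the extremal polynomials. The method is to bound $P^{(k)}$ by diagonal operators acting on the coefficients of $P$, and to show that these operators need only be tested on polynomials with at most two distinct roots. For the class of Lorentz we show that each value of $P^{(k)}$ is controlled by a single value of $P$, and this determines the best $c_k$ for all $k$.

\subsection{Main Results in Detail}
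Throughout, $1\le k\le n$ and $r=\lceil k/2\rceil$. We write $\ff nk=n(n-1)\cdots(n-k+1)$ and use the convention $0^0=1$. We set
\[
u=\frac{1+x}2,\qquad v=\frac{1-x}2,\qquad Z_s(x)=u^sv^{n-s}\quad(0\le s\le n).
\]
Our results for real rooted polynomials remain true when the roots are only required to avoid two discs.

\begin{definition}
Let $\Omega$ be the union of the two open discs of radius $2/\sqrt3$ centered at $\pm i/\sqrt3$. We denote by $\cE_n$ the set of real polynomials of degree at most $n$ with no roots in $\Omega$.
\end{definition}

Since $\Omega\cap\R=(-1,1)$, the set $\cE_n$ contains all of the polynomials considered by Erd\H{o}s.

\begin{thm}\label{thm:uniform}
Let $n\ge2$ and $P\in\cE_n$. Then $\|P^{(k)}\|\le M_{n,k}\|P\|$, where
\[
M_{n,k}=\frac{k!}{2^k}\binom{n-r}{k-r}\frac{n^n}{r^r(n-r)^{n-r}}.
\]
Equality holds if and only if $P$ is a multiple of $(1+x)^r(1-x)^{n-r}$ or of $(1-x)^r(1+x)^{n-r}$.
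\end{thm}

The norm on the right can be changed. Fix $0<q\le\infty$ and $\alpha,\beta\ge0$, and let
\[
\|f\|_*=\big\|(1+x)^\alpha(1-x)^\beta f\big\|_{L^q[-1,1]}.
\]

\begin{thm}\label{thm:norms}
For every $P\in\cE_n$,
\[
\|P^{(k)}\|\le\frac{k!}{2^k}\,\max_{0\le j\le k}\frac{\binom{n-j}{k-j}}{\min\{\|Z_j\|_*,\|Z_{n-j}\|_*\}}\;\|P\|_*,
\]
and equality holds for one of $Z_0,\dots,Z_n$.
\end{thm}

For example, when $q=1$ and $\alpha=\beta=0$, the best constant is $2^{-k-1}\binom kr\ff{(n+1)}{k+1}$.

We next turn to the class of Lorentz.

\begin{definition}
We denote by $\cL_n$ the set of nonzero polynomials $\sum_{l=0}^na_lZ_l$ with all $a_l\ge0$.
\end{definition}

If a real polynomial $P=\sum_la_lZ_l$ has no roots in the open unit disc, then $\sum_la_lt^l$ has no roots in the open right half-plane, and so $P$ or $-P$ lies in $\cL_n$. In particular this holds for $P\in\cE_n$.

\begin{thm}\label{thm:pointwise}
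Let $P\in\cL_n$ and $x\in[-1,1]$. Then
\[
|P^{(k)}(x)|\le
\begin{cases}
M_{n,k}\,P\!\left(\dfrac{n-k}{n}\,x\right)&\text{if $k$ is even},\\[3mm]
\dfrac{M_{n+1,k+1}}{n+1}\,P\!\left(\dfrac{n-k}{n+1}\,x\right)&\text{if $k$ is odd}.
\end{cases}
\]
In both cases equality holds for $P=Z_r$ and $x=-1$.
\end{thm}

For even $k$, the constant $M_{n,k}$ is therefore also the best constant in the Markov inequality on $\cL_n$. For all $k$ we obtain the following extension of Scheick's theorem.

\begin{cor}\label{cor:lorentz}
The best constant in Lorentz's inequality is
\[
c_k=\frac{(2r)!}{r!}\left(\frac e{4r}\right)^r,
\]
and in fact $\|P^{(k)}\|<c_k\,\ff nk\,\|P\|$ for all $P\in\cL_n$. Moreover, $c_k<\sqrt2$ for all $k$, and $c_k\to\sqrt2$ as $k\to\infty$.
\end{cor}
\begin{proof}
Let $\gamma(i)=i^i/i!$ and $E(i)=\gamma(i+1)/\gamma(i)$. Thus $E(0)=1$, and $E(i)=(1+1/i)^i$ increases strictly to $e$. Since $2^{-k}\binom kr=4^{-r}\binom{2r}r$, we have
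\[
\frac{M_{n,k}}{\ff nk}=4^{-r}\binom{2r}r\frac{\gamma(n)}{\gamma(r)\gamma(n-r)}=c_k\prod_{i=n-r}^{n-1}\frac{E(i)}e .
\]
This is less than $c_k$ and tends to $c_k$ as $n\to\infty$. As $c_{k+1}=c_k$ for odd $k$, the inequality follows from Theorem~\ref{thm:pointwise}. The extremal polynomials of Theorem~\ref{thm:uniform} show that no smaller constant works, with either $\ff nk$ or $n^k$.

Finally, $c_k=\prod_{i=r}^{2r-1}(e/E(i))$. The inequality $e<(1+1/i)^{i+1/2}$ bounds this by the telescoping product $\prod_{i=r}^{2r-1}\sqrt{(i+1)/i}=\sqrt2$, and the limit follows from Stirling's formula.
\end{proof}

The first new values are $c_3=c_4=3e^2/16$.

\section{Open Problems}
For odd $k$, we do not find the exact Markov constant on $\cL_n$ in each individual degree. Our results place it between $M_{n,k}$ and $M_{n+1,k+1}/(n+1)$, and for fixed $k$ the ratio of these numbers is $1+O(n^{-2})$. In Section~\ref{sec:example} we show that it is strictly larger than $M_{n,k}$ when $n=k=3$.

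\begin{question}
Let $k$ be odd. Is $M_{n,k}$ the best constant on $\cL_n$ for all sufficiently large $n$?
\end{question}

Theorem~\ref{thm:norms} allows many norms on the right, but only the maximum norm on the left.

\begin{question}
Let $1\le p<\infty$. Is the maximum of $\|P^{(k)}\|_{L^p[-1,1]}/\|P\|$ over $\cE_n$ always attained at one of $Z_0,\dots,Z_n$?
\end{question}

\section{General Results about Polynomials with Positive Coefficients}
We first express $P^{(k)}$ in terms of diagonal operators. Let $m=n-k$. To $P=\sum_la_lZ_l$ we associate the binary form $F(s,t)=\sum_la_ls^lt^{n-l}$, so that $P(x)=F(u,v)$. The homogeneous part of degree $k$ in $(s,t)$ of $F(u+s,v+t)$ is
\[
G_x(s,t)=\sum_{j=0}^kg_j(x)s^jt^{k-j},
\]
where
\begin{equation}\label{eq:gj}
g_j(x)=\sum_{i=0}^mf_{ij}\,a_{i+j}\,u^iv^{m-i},\qquad f_{ij}=\binom{i+j}j\binom{n-i-j}{k-j}.
\end{equation}
Comparing coefficients of $h^k$ in $P(x+2h)=F(u+h,v-h)$ gives
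\begin{equation}\label{eq:derivative}
P^{(k)}(x)=\frac{k!}{2^k}\sum_{j=0}^k(-1)^{k-j}g_j(x).
\end{equation}

In this section we find the best bound for each $g_j$ on $\cL_n$. For real $s\in[0,d]$, let
\[
\mu_d(s)=\max_{0\le y\le1}y^s(1-y)^{d-s}=\frac{s^s(d-s)^{d-s}}{d^d}.
\]
We also write $N(s)=\|Z_s\|_*$ for real $s\in[0,n]$. For the maximum norm, $N=\mu_n$.

\begin{lemma}\label{lem:concave}
The function $\log N-\log\mu_n$ is concave on $[0,n]$.
\end{lemma}
\begin{proof}
Up to an additive constant, $\log N(s)=\phi(s+\alpha)+\phi(n-s+\beta)$. Here $\phi(t)=t\log t$ if $q=\infty$, and $\phi(t)=q^{-1}\log\Gamma(qt+1)$ if $q<\infty$, by the beta integral. In the first case $\phi''(t)=1/t$ for $t>0$. In the second,
\[
\phi''(t)=q\sum_{i\ge1}\frac1{(qt+i)^2}\le\frac1t .
\]
Since $\alpha,\beta\ge0$, we get $(\log N)''(s)\le1/s+1/(n-s)=(\log\mu_n)''(s)$ on $(0,n)$. Both functions are continuous on $[0,n]$.
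\end{proof}

\begin{lemma}\label{lem:convex}
Fix $0\le j\le k$, and let $R_j(s)=\mu_m(s)/N(s+j)$ for $s\in[0,m]$.
\begin{enumerate}
\item The function $R_j$ is strictly log-convex.
\item The sequence $f_{ij}R_j(i)$, $i=0,\dots,m$, is strictly log-convex.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:concave}, replacing $\mu_n$ by $N$ multiplies $R_j$ by a log-convex function. We may therefore assume that $N=\mu_n$. Put $j'=k-j$, and note that at least one of $j,j'$ is positive. Then
\[
(\log R_j)''(s)=\frac1s-\frac1{s+j}+\frac1{m-s}-\frac1{m-s+j'}>0,
\]
which proves (1).

For (2), with $\gamma$ and $E$ as in the proof of Corollary~\ref{cor:lorentz},
\[
\frac{m^m\,j!\,j'!}{n^n}\,f_{ij}R_j(i)=\frac{\gamma(i)}{\gamma(i+j)}\cdot\frac{\gamma(m-i)}{\gamma(m-i+j')}
=\prod_{h=0}^{j-1}\frac1{E(i+h)}\prod_{h=0}^{j'-1}\frac1{E(m-i+h)}.
\]
The function $\log E(t)=t\log(1+1/t)$ extends continuously to $t=0$ with value $0$, and its second derivative is $-1/(t(t+1)^2)<0$. Hence each of the $k$ factors on the right is strictly log-convex in $i$.
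\end{proof}

The next lemma says that the ratio $\|g_j\|/\|P\|_*$ is largest at one of the polynomials $Z_l$. The proof replaces a positive sum by a single monomial using the weighted AM--GM inequality, a standard device in geometric programming \cite{DPZ}.

\begin{lemma}\label{lem:diagonal}
Let $P\in\cL_n$, $x\in[-1,1]$, and $0\le j\le k$. Then
\[
\frac{g_j(x)}{\|P\|_*}\le\max\left\{\frac{\binom{n-j}{k-j}}{N(j)},\ \frac{\binom{n-j'}{k-j'}}{N(n-j')}\right\},\qquad\text{where }j'=k-j.
\]
\end{lemma}
\begin{proof}
We may assume that $g_j(x)>0$. Let
\[
w_i=\frac{f_{ij}\,a_{i+j}\,u^iv^{m-i}}{g_j(x)},
\]
so that the $w_i$ are nonnegative and sum to $1$. All sums and products below run over the $i$ with $w_i>0$. Put $s=\sum_iiw_i$ and $C=\prod_i(a_{i+j}/w_i)^{w_i}$. Then
\[
g_j(x)=\prod_i\left(\frac{f_{ij}\,a_{i+j}\,u^iv^{m-i}}{w_i}\right)^{w_i}=C\,u^sv^{m-s}\prod_if_{ij}^{w_i}\le C\mu_m(s)\prod_if_{ij}^{w_i}.
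\]
On the other hand, the AM--GM inequality shows that on all of $[-1,1]$,
\[
P\ge\sum_iw_i\,\frac{a_{i+j}Z_{i+j}}{w_i}\ge C\,Z_{s+j}.
\]
Thus $\|P\|_*\ge CN(s+j)$. Using the two parts of Lemma~\ref{lem:convex} in turn, we obtain
\begin{equation}\label{eq:chain}
\frac{g_j(x)}{\|P\|_*}\le R_j(s)\prod_if_{ij}^{w_i}\le\prod_i\big(f_{ij}R_j(i)\big)^{w_i}\le\max\{f_{0j}R_j(0),\,f_{mj}R_j(m)\}.
\end{equation}
Since $\mu_m(0)=\mu_m(m)=1$, this is the stated bound.
\end{proof}

\section{Real Rooted Polynomials}
\subsection{Background on Polar Derivatives and Unimodality}
Let $\Sigma=\{t\in\C\setminus\{0\}:|\arg t|<2\pi/3\}$. We need two classical facts. The first is Laguerre's theorem on polar derivatives; see \cite[Section 3.2]{RS}.

\begin{thm}[Laguerre]\label{thm:laguerre}
Let $F(s,t)$ be a binary form of positive degree, and let $H\subset\C$ be an open half-plane on which $F(\,\cdot\,,1)$ does not vanish. If $\zeta\in H$, then $(\zeta\partial_sF+\partial_tF)(\,\cdot\,,1)$ does not vanish on $H$.
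\end{thm}

\begin{thm}[see \cite{Stanley}]\label{thm:unimodal}
If a real polynomial with positive leading coefficient has no roots in $\Sigma$, then its coefficients are nonnegative and unimodal.
\end{thm}

Indeed, such a polynomial is a positive multiple of a product of factors $t+a$ with $a\ge0$ and $t^2+bt+c$ with $b\ge\sqrt c>0$. The coefficients of each factor are nonnegative and log-concave with no internal zeros, and this property is preserved under products.

\subsection{Proof of Theorem~\ref{thm:norms}}
The location of the roots enters only through the following lemma.

\begin{lemma}\label{lem:oneterm}
Let $P\in\cE_n$ with $P(0)>0$. Then $P\in\cL_n$, and for all $x\in[-1,1]$,
\[
|P^{(k)}(x)|\le\frac{k!}{2^k}\max_{0\le j\le k}g_j(x).
\]
\end{lemma}
\begin{proof}
The boundaries of the two discs forming $\Omega$ pass through $-1$, $1$ and one of $\pm i\sqrt3$. Hence the map $z\mapsto(1+z)/(1-z)$ sends these discs onto the half-planes
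\[
H_+=\{-\pi/3<\arg t<2\pi/3\},\qquad H_-=\{-2\pi/3<\arg t<\pi/3\},
\]
whose union is $\Sigma$. So $F(\,\cdot\,,1)$ has no roots in $\Sigma$. It is positive at $1$, hence on all of $(0,\infty)$, and Theorem~\ref{thm:unimodal} gives $P\in\cL_n$.

By continuity we may assume that $-1<x<1$. The form $G_x$ is the coefficient of $\lambda^m$ in $F(s+\lambda u,t+\lambda v)$, so
\[
G_x=\frac1{m!}(u\partial_s+v\partial_t)^mF.
\]
The number $\zeta=u/v$ is positive and so lies in both $H_+$ and $H_-$. Applying Theorem~\ref{thm:laguerre} $m$ times in each half-plane, we see that $G_x(\,\cdot\,,1)$ has no roots in $\Sigma$. By Theorem~\ref{thm:unimodal}, the nonnegative sequence $g_0(x),\dots,g_k(x)$ is unimodal.

Let $g_p$ be its largest term. Up to sign, the alternating sum in \eqref{eq:derivative} equals
\[
g_p-(g_{p-1}-g_{p-2}+\cdots)-(g_{p+1}-g_{p+2}+\cdots).
\]
Each bracket is an alternating sum of nonincreasing nonnegative terms, so it lies in $[0,g_p]$. The whole expression therefore lies in $[-g_p,g_p]$.
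\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norms}]
After changing the sign of $P$ if necessary, the inequality follows from Lemmas~\ref{lem:oneterm} and \ref{lem:diagonal}. Each $Z_l$ lies in $\cE_n$, and for $0\le j\le k$,
\begin{equation}\label{eq:endpoint}
|Z_j^{(k)}(-1)|=|Z_{n-j}^{(k)}(1)|=\frac{k!}{2^k}\binom{n-j}{k-j}.
\end{equation}
Hence the constant is attained.
\end{proof}

\subsection{The Maximum Norm}
\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Now $N(j)=N(n-j)=\mu_n(j)$, so by Theorem~\ref{thm:norms} we must maximize
\[
T_j=\binom{n-j}{k-j}\Big/\mu_n(j)
\]
over $0\le j\le k$. For $0\le j<k$ we have
\[
\frac{T_{j+1}}{T_j}=\frac{k-j}{j+1}\cdot\frac{E(n-j-1)}{E(j)}.
\]
If $2j+1\le k$, both factors are at least $1$, and they both equal $1$ only when $2j+1=k=n$. If $2j\ge k$, then $j\ge1$ and the ratio is less than
\[
\frac j{j+1}\cdot\frac e{E(j)}=\frac e{(1+1/j)^{j+1}}<1.
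\]
So $T_j$ is largest at $j=r$. The only other maximizer is $j=r-1=n-r$, which occurs when $n=k$ is odd. Since $M_{n,k}=2^{-k}k!\,T_r$, this proves the inequality, and \eqref{eq:endpoint} shows that $Z_r$ and $Z_{n-r}$ give equality.

Conversely, suppose that equality holds for some $P$ with $P(0)>0$. By Lemma~\ref{lem:oneterm}, there are $x$ and $j$ with $g_j(x)\ge T_r\|P\|$. All inequalities in the proof of Lemma~\ref{lem:diagonal} are then equalities, and every term of \eqref{eq:chain} equals $T_r$. By the strictness in Lemma~\ref{lem:convex}, the weights are concentrated on a single index $i\in\{0,m\}$.

Let $l=i+j$. The number $f_{ij}R_j(i)$ is $T_l$ if $i=0$, and it is $T_{n-l}$ if $i=m$. Therefore $l\in\{r,n-r\}$, and $0<l<n$ because $n\ge2$. We also have $C=a_l$, so that $\|P\|=a_l\|Z_l\|$. But $Z_l$ attains its maximum at an interior point of $[-1,1]$, where all of $Z_0,\dots,Z_n$ are positive. Evaluating $P$ there shows that every coefficient other than $a_l$ vanishes.
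\end{proof}

\section{A Pointwise Inequality}
\subsection{Comparing Binomial Distributions}
For general $P\in\cL_n$ the sequence $g_j(x)$ need not be unimodal, and we instead bound the whole sum $\sum_jg_j(x)$. Let
\[
b_{l,d}(y)=\binom dly^l(1-y)^{d-l}.
\]
We need to compare the law of a sum of independent Bernoulli variables with a binomial law. Density ratios of this kind, with a Poisson law as the reference, were studied by D\"umbgen and Wellner \cite{DW}.

\begin{lemma}\label{lem:binomial}
Let $0\le u\le\frac12$, and put $y_i=(r+iu)/(2r+i)$ for $i\ge0$. For $0\le l\le n$, the coefficient of $t^l$ in
\[
\pi(t)=\left(\frac{1+t}2\right)^k(1-u+ut)^m
\]
is at most $K\,b_{l,n}(y_m)$, where
\[
K=\frac{b_{r,k}(1/2)}{b_{r,n}\big(r/(2r+m)\big)}.
\]
\end{lemma}
\begin{proof}
We multiply in the factors $1-u+ut$ one at a time. Fix $1\le i\le m$, and write
\[
d=k+i,\qquad D=2r+i,\qquad\kappa=D/d,\qquad y=y_{i-1},\qquad y'=y_i.
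\]
For $0\le l\le d$, let $\rho_l(u)$ be the coefficient of $t^l$ in $(1-y+yt)^{d-1}(1-u+ut)$, divided by $b_{l,d}(y')$. Let $\eta_i(u)=\max_l\rho_l(u)$. Since $y_0=\frac12$, induction on $i$ shows that the lemma holds with $\prod_{i=1}^m\eta_i(u)$ in place of $K$. We will show that each $\eta_i$ is nonincreasing on $[0,\frac12]$, and that $\prod_{i=1}^m\eta_i(0)=K$.

Define $\delta$ and $\epsilon$ by $y'=(1-\delta)y$ and $1-y'=(1+\epsilon)(1-y)$. From $Dy'=(D-1)y+u$ we get
\[
\frac uy=1-D\delta,\qquad\frac{1-u}{1-y}=1+D\epsilon,
\]
and explicitly
\[
\delta=\frac{r(1-2u)}{D\,(r+(i-1)u)},\qquad\epsilon=\frac{r(1-2u)}{D\,(r+(i-1)(1-u))}.
\]
On $[0,\frac12)$ both are positive and decreasing in $u$, and $\delta\le1/D<1$. The coefficient defining $\rho_l$ equals
\[
b_{l,d}(y)\left(\frac ld\cdot\frac uy+\frac{d-l}d\cdot\frac{1-u}{1-y}\right),
\]
so that
\[
\rho_l=\frac{B_l}{(1-\delta)^l(1+\epsilon)^{d-l}},\qquad B_l=1+\kappa\big((d-l)\epsilon-l\delta\big).
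\]
Since $B_{l-1}=B_l+\kappa(\delta+\epsilon)$, clearing denominators shows that for $u<\frac12$ and $1\le l\le d$,
\begin{equation}\label{eq:sign}
\rho_l-\rho_{l-1}\quad\text{has the sign of}\quad B_l-\kappa(1-\delta)=B_{l-1}-\kappa(1+\epsilon).
\end{equation}

Fix $u<\frac12$, and let $l$ be any index at which $\rho_l(u)$ is maximal. Then $B_l>0$. By \eqref{eq:sign}, we have $B_l\ge\kappa(1-\delta)$ unless $l=0$, and $B_l\le\kappa(1+\epsilon)$ unless $l=d$. In all cases,
\[
\frac{\partial\log\rho_l}{\partial\delta}=l\left(\frac1{1-\delta}-\frac\kappa{B_l}\right)\ge0,\qquad
\frac{\partial\log\rho_l}{\partial\epsilon}=(d-l)\left(\frac\kappa{B_l}-\frac1{1+\epsilon}\right)\ge0,
\]
and so $\rho_l'(u)\le0$. The right derivative of a maximum of finitely many smooth functions is the largest derivative among those attaining the maximum. Thus the continuous function $\eta_i$ has nonpositive right derivative on $[0,\frac12)$, and it is nonincreasing.

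At $u=0$ we have $y=r/(D-1)$ and $\delta=1/D$, so
\[
B_l-\kappa(1-\delta)=\frac{D-1}d\left(\frac{d-l}{D-1-r}-1\right).
\]
This has the sign of $r+1-(D-d)-l$. Since $D-d\in\{0,1\}$, it is nonnegative for $l\le r$ and nonpositive for $l\ge r+1$. By \eqref{eq:sign},
\[
\eta_i(0)=\rho_r(0)=\frac{b_{r,\,k+i-1}\big(r/(2r+i-1)\big)}{b_{r,\,k+i}\big(r/(2r+i)\big)}.
\]
The product of these numbers over $1\le i\le m$ telescopes to $K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pointwise}}
\begin{proof}
The class $\cL_n$ is invariant under $x\mapsto-x$, so we may assume that $x\le0$, that is, $u\le\frac12$. Write $a_l=\binom nlp_l$, so that
\[
P(2y-1)=\sum_lp_l\,b_{l,n}(y),\qquad p_l\ge0.
\]
We have $k!\,f_{ij}\binom n{i+j}=\ff nk\binom kj\binom mi$. Hence \eqref{eq:gj}, \eqref{eq:derivative} and Lemma~\ref{lem:binomial} give
\[
|P^{(k)}(x)|\le\frac{k!}{2^k}\sum_{j=0}^kg_j(x)=\ff nk\sum_{l=0}^np_l\,[t^l]\pi(t)\le\ff nk\,K\,P(2y_m-1).
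\]
For $P=Z_r$ and $x=-1$, both inequalities are equalities by the definition of $K$.

It remains to identify the point and the constant. We have $2y_m-1=mx/(2r+m)$, and the formula for $M_{n,k}$ can be written as
\[
M_{n,k}=\ff nk\,\frac{b_{r,k}(1/2)}{b_{r,n}(r/n)}.
\]
If $k$ is even, then $2r+m=n$ and $\ff nkK=M_{n,k}$. If $k$ is odd, then $2r+m=n+1$. The identity $b_{r,d}(\frac r{d+1})=b_{r,d+1}(\frac r{d+1})$, applied with $d=k$ and $d=n$, then gives
\[
\ff nk\,K=\ff nk\,\frac{b_{r,k+1}(1/2)}{b_{r,n+1}\big(r/(n+1)\big)}=\frac{M_{n+1,k+1}}{n+1}.\qedhere
\]
\end{proof}

\subsection{A Cubic Example}\label{sec:example}
For odd $k$, the region $\Omega$ in Theorem~\ref{thm:uniform} cannot in general be replaced by the open unit disc. Let $n=k=3$ and
\[
P=uv^2+au^3,\qquad a>0.
\]
Then $P\in\cL_3$, and all of its roots lie on the unit circle. We have $P'''=\frac34(1+a)$. The function $uv^2$ has a unique maximum on $[-1,1]$, at $u=\frac13$, so $\|P\|=(4+a)/27+o(a)$ as $a\to0$. Therefore
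\[
\frac{\|P'''\|}{\|P\|}=\frac{81}{16}\left(1+\frac{3a}4+o(a)\right),
\]
which exceeds $M_{3,3}=81/16$ for small $a>0$.

\begin{thebibliography}{99}
\bibitem{Borwein} P.~Borwein, Markov's inequality for polynomials with real zeros, \emph{Proc. Amer. Math. Soc.} 93 (1985), 43--47.

\bibitem{BE} P.~Borwein and T.~Erd\'elyi, Sharp Markov--Bernstein type inequalities for classes of polynomials with restricted zeros, \emph{Constr. Approx.} 10 (1994), 411--425.

\bibitem{BEbook} P.~Borwein and T.~Erd\'elyi, \emph{Polynomials and Polynomial Inequalities}, Springer, 1995.

\bibitem{DPZ} R.~J.~Duffin, E.~L.~Peterson, and C.~Zener, \emph{Geometric Programming: Theory and Application}, Wiley, 1967.

\bibitem{DW} L.~D\"umbgen and J.~A.~Wellner, The density ratio of Poisson binomial versus Poisson distributions, \emph{Statist. Probab. Lett.} 165 (2020), 108862.

\bibitem{Erdelyi} T.~Erd\'elyi, Inequalities for Lorentz polynomials, \emph{J. Approx. Theory} 192 (2015), 297--305.

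\bibitem{Erdos} P.~Erd\H{o}s, On extremal properties of the derivatives of polynomials, \emph{Ann. of Math.} 41 (1940), 310--313.

\bibitem{Lorentz} G.~G.~Lorentz, The degree of approximation by polynomials with positive coefficients, \emph{Math. Ann.} 151 (1963), 239--251.

\bibitem{RS} Q.~I.~Rahman and G.~Schmeisser, \emph{Analytic Theory of Polynomials}, Oxford University Press, 2002.

\bibitem{Scheick} J.~T.~Scheick, Inequalities for derivatives of polynomials of special type, \emph{J. Approx. Theory} 6 (1972), 354--358.

\bibitem{Stanley} R.~P.~Stanley, Log-concave and unimodal sequences in algebra, combinatorics, and geometry, \emph{Ann. New York Acad. Sci.} 576 (1989), 500--535.
\end{thebibliography}
\end{document}
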